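# A contraction proof of local and global existence for the stochastic Prandtl equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang and Zhao on the local wellposedness of the stochastic Prandtl equation in two and three dimensions, with nonlinear multiplicative noise and tangentially analytic data. When the analytic radius and the Gaussian weight decrease at rate $\lambda$, the convection and noise terms are Lipschitz perturbations of the heat equation of size $\lambda^{-1/2}$. One contraction then produces the solution, with no approximation of the equation and no initial loss of radius. The same estimate gives uniqueness, and a variant gives their global Gevrey-2 solutions under random diffusion.

**2020 Mathematics Subject Classification:** 35Q35, 35R60, 60H15, 76D10

**Keywords:** stochastic Prandtl equation, analytic solutions, fixed point argument, random diffusion

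## 1. Introduction

We consider the stochastic Prandtl system on $\mathbb R^d_+=\mathbb R^{d-1}\times(0,\infty)$, where $d=2$ or $3$:

$$
\begin{cases}
\mathrm du+(u\cdot\nabla_xu+v\partial_yu-\partial_y^2u+\nabla_xP)\,\mathrm dt=\mathbb F(u)\,\mathrm dW,\\
\nabla_x\cdot u+\partial_yv=0,\\
u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=U,\qquad u|_{t=0}=u_0 .
\end{cases}\tag{1.1}
$$

The tangential velocity $u$ has $d-1$ components, $v$ is the normal velocity, and $W$ is a cylindrical Wiener process. With $\overline{\mathbb F}$ the limit of $\mathbb F$ as $y\to\infty$, the prescribed outflow $(U,P)$ satisfies

$$
\mathrm dU+(U\cdot\nabla_xU+\nabla_xP)\,\mathrm dt=\overline{\mathbb F}(U)\,\mathrm dW.\tag{1.2}
$$

The term $v\partial_yu$ costs one tangential derivative, which the viscosity does not return. For $\mathbb F=0$, this loss has been overcome in three settings.

- Monotone data in two dimensions are treated in [OS99, AWXY15, MW15].
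- Analytic data are treated by Cauchy–Kovalevskaya arguments in [SC98, LCS03], and by energy methods in [KV13, ZZ16].
- Gevrey-2 data are treated in [DG19, LMY22]. This class matches the instability found in [GD10].

The stochastic theory is due to Wang and Zhao [WZ24], whose principal result is local wellposedness for tangentially analytic data. Their proof uses three nested approximation schemes, a second energy estimate with an extra tangential derivative, a Hölder bound for the energy at $t=0$, a stochastic Gronwall argument, and a Cauchy lemma from [GZ09]. Two observations make all of these unnecessary.

- **The nonlinear terms are small.** Decreasing the radius and the weight at rate $\lambda$ creates the dissipation $\lambda(|\nabla_x|+y^2)$. In the resulting norms, the convection terms and the noise have local Lipschitz constant $O(\lambda^{-1/2})$. They can therefore be iterated without regularization.
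- **The normal derivative of the convection terms need not be estimated.** After odd reflection it is a source in divergence form, which the viscosity absorbs. No boundary integral appears, and one scalar energy inequality gives the whole linear theory.

The same scheme also gives the global Gevrey-2 theorem of [WZ24]. Their third theorem, on a linearized equation, is not considered here.

Several ingredients are borrowed. From [WZ24] we keep the spaces, the correctors, the prescribed radius and weight, the cut-off by a parabolic energy, and the splitting of $\Omega$ by the size of the data. Reading a decreasing radius as dissipation is standard [Ch04, KV13, ZZ16]; Hu and Lin [HL22] combined it with compactness for the stochastic primitive equations. Contractions with a path-dependent cut-off go back at least to [dBD99] and underlie the parabolic theory of [Ho16, AV20, AV22], which is the closest model for Section 5. The random multiplier of Section 6 comes from [WZ24], following [GV14, BNSW20]; see also [HLL24]. We invoke no theorem from these papers. Apart from basic stochastic calculus, we quote only the textbook linear result stated as Theorem 2.2.

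Section 2 fixes the setting and Section 3 states the results. Section 4 contains the linear and nonlinear estimates. The local theorem is proved in Section 5, the global theorem in Section 6, and the product estimates in the appendix.

## 2. Preliminaries

Throughout, $s\ge3$ is an integer, a hat denotes the Fourier transform in $x$, and

$$
D=|\nabla_x|,\quad \langle D\rangle=(1+D^2)^{1/2},\quad M=\langle D\rangle^{1/2},\quad Z=y\partial_y,\quad \partial_y^{-1}=\int_0^y .
$$

We often use the identities

$$
Z\partial_y=\partial_y(Z-1),\qquad Z(yh)=y(Z+1)h.\tag{2.1}
$$

### 2.1. Function spaces and product estimates

For $\gamma,\sigma>0$, put

$$
\|h\|_0=\|e^{\gamma y^2+\sigma D}h\|_{L^2},\qquad
\|h\|_k^2=\sum_{j\le k}\|\langle D\rangle^{k-j}Z^jh\|_0^2,\qquad
\|h\|_X^2=\|h\|_s^2+\|\partial_yh\|_{s-1}^2 .
$$

The last norm defines $X=X^s_{\gamma,\sigma}$. For functions of $x$ alone, let $\|U\|_{H^k_\sigma}=\|\langle D\rangle^ke^{\sigma D}U\|_{L^2}$. These are the spaces of [WZ24], because the operators $Z^j$ and $y^j\partial_y^j$, $j\le k$, have the same span.

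Let $\mathcal A=\mathcal A^s_{\gamma,\sigma}$ consist of the sums $U(x)+q(x,y)$, with norm $\|U\|_{H^s_\sigma}+\|q\|_X$. Factors that are only bounded in $y$ are measured by

$$
[a]_k^2=\sum_{j\le k}\int\langle\xi\rangle^{2(k-j)}e^{2\sigma|\xi|}\sup_y|Z^j\hat a(\xi,y)|^2\,\mathrm d\xi .
$$

In particular $[U]_k=\|U\|_{H^k_\sigma}$. The same notation applies to functions with values in a Hilbert space.

**Lemma 2.1.** *Let $k\ge2$ and $\eta\in\{0,1\}$. The following estimates hold, with constants depending only on $k$, $s$ and a lower bound for $\gamma$. One factor in each product may be Hilbert-valued.*

1. *If $a$ vanishes at $y=0$ or at $y=\infty$, then $[a]_k\lesssim\|\partial_ya\|_k$.*
2. $\|M^{-\eta}(ab)\|_k\lesssim\min\{[M^{-\eta}a]_k\|b\|_k,\ [a]_k\|M^{-\eta}b\|_k\}$.
3. $\|M^{-1}(ab)\|_s\lesssim[M^{-1}a]_s\|b\|_{s-1}+[a]_{s-1}\|M^{-1}b\|_s$.
4. $\|ab\|_{\mathcal A}\le C_0\|a\|_{\mathcal A}\|b\|_{\mathcal A}$.

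The proof is in Appendix A.

### 2.2. Stochastic setting

The basis $(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$ satisfies the usual conditions, and $W$ is cylindrical on a separable Hilbert space $\mathcal H$. An $\mathcal H$-valued $L^2$ function is identified with a Hilbert–Schmidt operator from $\mathcal H$ to $L^2$. All processes are progressively measurable.

**Theorem 2.2** (linear case of [LR15, Theorems 4.2.4 and 4.2.5]). *Let $\mathcal V\subset L^2\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $A(t):\mathcal V\to\mathcal V^*$ be a measurable, uniformly bounded family of linear operators such that $\langle A\Phi,\Phi\rangle\ge c\|\Phi\|_{\mathcal V}^2-C\|\Phi\|_{L^2}^2$, with $c>0$. Let $\Phi_0\in L^2(\Omega;L^2)$ be $\mathscr F_0$-measurable. Let $F$ and $G$ be processes, square integrable on $\Omega\times(0,T)$, with values in $\mathcal V^*$ and in the $\mathcal H$-valued $L^2$ functions, respectively. Then*

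$$
\mathrm d\Phi+A\Phi\,\mathrm dt=F\,\mathrm dt+G\,\mathrm dW,\qquad\Phi(0)=\Phi_0,
$$

*has a unique solution in $L^2(\Omega;C([0,T];L^2)\cap L^2(0,T;\mathcal V))$, and*

$$
\mathrm d\|\Phi\|_{L^2}^2=\big(2\langle F-A\Phi,\Phi\rangle+\|G\|_{L^2}^2\big)\mathrm dt+2(\Phi,G\,\mathrm dW).
$$

### 2.3. Structure of the noise

Fix $\gamma_0,\sigma_0>0$.

**Assumption 2.3.** For some $\nu\in[0,\frac12]$,

$$
\mathbb F(u)=\sum_{n\in\mathbb N^{d-1}}a_n(x,y)u^n+\mathbb G(x,y)D^\nu u .
$$

The coefficients $a_n$ and $\mathbb G$ take values in $\mathcal H^{d-1}$ and $\mathcal H$, and belong to $\mathcal A^s_{\gamma_0,\sigma_0}$. Moreover, $a_{\mathbf 0}|_{y=0}=0$ and $\sum_n\|a_n\|_{\mathcal A^s_{\gamma_0,\sigma_0}}r^{|n|}<\infty$ for every $r>0$.

This is [WZ24, Assumption 2.5], with radius $\sigma_0$ in place of $2\sigma_0$.

**Lemma 2.4.** *Let $\gamma\le\gamma_0$, $\sigma\le\sigma_0$ and $\|u\|_{\mathcal A},\|u'\|_{\mathcal A}\le R$. Then*

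$$
\|\mathbb F(u)\|_{\mathcal A}\le C_R(1+\|Mu\|_{\mathcal A}),\qquad
\|\mathbb F(u)-\mathbb F(u')\|_{\mathcal A}\le C_R\|M(u-u')\|_{\mathcal A}.
$$

*If $u\to U$ as $y\to\infty$, then $\mathbb F(u)\to\overline{\mathbb F}(U)$. If $u|_{y=0}=0$, then $\mathbb F(u)|_{y=0}=0$.*

*Proof.* In the norm of $\mathcal A$, Lemma 2.1(4) gives $\|\mathbb GD^\nu u\|\le C_0\|\mathbb G\|\|Mu\|$ and

$$
\|a_nu^n\|\le(C_0R)^{|n|}\|a_n\|,\qquad
\|a_n(u^n-u'^n)\|\le C_0|n|(C_0R)^{|n|-1}\|a_n\|\|u-u'\| .
$$

Summing over $n$ proves the estimates. The last two claims hold because evaluation at $y=0$ or $y=\infty$ is continuous and multiplicative on $\mathcal A$, and commutes with $D^\nu$. ∎

## 3. Main results

### 3.1. Local wellposedness

We assume that (1.2) holds up to a stopping time $\tau_0>0$ and that, almost surely,

$$
\sup_{t\le\tau_0}\|U\|_{H^{s+1}_{\sigma_0}}+\int_0^{\tau_0}\|\nabla_xP\|^2_{H^s_{\sigma_0}}\,\mathrm dt<\infty.\tag{3.1}
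$$

The $H^{s+2}_{\sigma_0}$ outflows of [WZ24] satisfy this after shortening $\tau_0$.

**Definition 3.1.** A *local pathwise solution* consists of a stopping time $0<\tau\le\tau_0$ and a process $u$ with values in

$$
E=\{u\in L^\infty_yH^1_x:\ \partial_yu\in L^2,\ u|_{y=0}=0\}.
$$

It must satisfy the time-integrated equation (1.1), with $v=-\partial_y^{-1}\nabla_x\cdot u$, on $[0,\tau]$ against every test function in $C_0^\infty(\mathbb R^d_+)$. We call the solution *analytic* if, almost surely, for each $t<\tau$ there are $\gamma,\sigma>0$ with $u-U\in L^\infty(0,t;X^4_{\gamma,\sigma})$.

The paths of $u$ and $U$ are continuous as distributions, so their norms are lower semicontinuous in time. Hence essential suprema over intervals are suprema, and the first time a norm exceeds a given level is a stopping time.

Set

$$
\gamma(t)=\frac{\gamma_0}{(1+t)^\lambda},\qquad\sigma(t)=\sigma_0-\lambda t,\qquad
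\psi(t,y)=\operatorname{Erf}\Big(\frac y{2\sqrt{t+(8\gamma_0)^{-1}}}\Big).
$$

The function $\psi$ solves the heat equation, vanishes at $y=0$ and tends to $1$ at infinity.

**Theorem 3.2** (Local wellposedness). *Let $s\ge4$, and let Assumption 2.3 and (3.1) hold. Suppose that $u_0=w_0+\operatorname{Erf}(\sqrt{2\gamma_0}\,y)U(0)$, where $w_0$ is $\mathscr F_0$-measurable with values in $X^s_{\gamma_0,\sigma_0}$ and $w_0|_{y=0}=0$. Then there are an $\mathscr F_0$-measurable $\lambda>0$ and a local pathwise solution $(u,\tau)$ such that*

$$
u-\psi U\in L^\infty\big(0,\tau;X^s_{\gamma(\cdot),\sigma(\cdot)}\big)\quad\text{almost surely.}\tag{3.2}
$$

*Any two analytic solutions $(u,\tau)$ and $(u',\tau')$ with the same data agree almost surely on $[0,\tau\wedge\tau']$.*

**Remark 3.3.** This contains [WZ24, Theorem 3.2], with their weight exponent $\delta$ equal to $\lambda$. There $w_0$ has radius $2\sigma_0$, and $w_0|_{y=0}=0$ is implicit in $u_0\in E$. As in the estimates of that paper, uniqueness refers to solutions with analytic regularity, not to arbitrary $E$-valued processes. Our class includes every solution satisfying (3.2), for any choice of $\delta$ and $\lambda$.

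### 3.2. Global existence

Let $B_t$ be a real Brownian motion and $\vec e\in\mathbb R^{d-1}$. Consider (1.1) with noise $(\alpha_1+\alpha D^{1/2})u\,\mathrm dB_t$ and outflow

$$
U=\mathcal U\vec e,\qquad\nabla_xP=-\beta U,\qquad\mathcal U(t)=\mathcal U_0e^{\alpha_1B_t+(\beta-\alpha_1^2/2)t}.
$$

Put $\Psi=1-e^{-\sqrt\beta\,y}$. This outflow is not square integrable, so in Definition 3.1 we now require $u-\mathcal U\Psi\vec e\in E$. For $m>\frac32$, $\kappa>1$ and $\rho=(1+y^2)^{\kappa/2}$, define

$$
|h|_m=\|\rho\langle D\rangle^mh\|_{L^2},\qquad\|h\|_{\mathcal G}^2=|h|_m^2+|\partial_yh|_{m-1/2}^2 .
$$

**Theorem 3.4** (Global Gevrey-2 solutions). *Let $\beta,\mathcal U_0,\sigma_0>0$ and $\epsilon\in(0,1)$. Suppose that $u_0=\mathcal U_0\Psi\vec e+w_0$, where $w_0$ is $\mathscr F_0$-measurable, $w_0|_{y=0}=0$ and $e^{\sigma_0D^{1/2}}w_0\in L^\infty(\Omega;\mathcal G)$. Then there are $\alpha,\alpha_1,\lambda>0$ and a pathwise solution $(u,\tau)$ with $\mathbb P\{\tau=\infty\}\ge1-\epsilon$. On $[0,\tau)$,*

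$$
\varsigma(t):=\sigma_0+\lambda t-\alpha B_t\ge\tfrac12(\sigma_0+\lambda t),
$$

*and $e^{\varsigma D^{1/2}}(u-\mathcal U\Psi\vec e)$ is bounded in $\mathcal G$.*

This is [WZ24, Theorem 3.5], except that $\beta$ may now be prescribed in advance.

## 4. A priori estimates

Fix a number $\lambda\ge\max\{1,16\gamma_0\}$ and put $T=\lambda^{-1}\min\{1,\sigma_0/2\}$. Norms at time $t$ are taken with $\gamma(t)$ and $\sigma(t)$. On $[0,T]$,

$$
\gamma\ge\gamma_0/e,\qquad\sigma\ge\sigma_0/2,\qquad-\gamma'-4\gamma^2\ge\lambda\gamma/4.\tag{4.1}
$$

**All constants in Sections 4 and 5 are independent of $\lambda$.**

We measure solutions by

$$
\|q\|_V^2=\lambda\|Mq\|_X^2+\|\partial_yq\|_s^2,\qquad
\mathcal E_q(t)^2=\sup_{r\le t}\|q\|_X^2+\int_0^t\|q\|_V^2\,\mathrm dr .
$$

With $\Lambda=(\langle D\rangle+y^2)^{1/2}$, we measure sources by

$$
\|f\|_*^2=\sum_{j\le s}\|\Lambda^{-1}\langle D\rangle^{s-j}Z^jf\|_0^2,\qquad
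\|f\|_Y^2=\lambda^{-1}\|f\|_*^2+\|f\|_{s-1}^2,
$$

$$
\|(f,g)\|_{\mathcal Y(t)}^2=\int_0^t\big(\|f\|_Y^2+\|g\|_X^2\big)\mathrm dr .
$$

The definitions and (2.1) give

$$
\|f\|_*\le\|M^{-1}f\|_s,\qquad\|yf\|_*\lesssim\|f\|_s,\qquad\|q\|_X\le\|Mq\|_X\le\lambda^{-1/2}\|q\|_V.\tag{4.2}
$$

Since $\lambda T\le1$, we also have

$$
\mathcal E_q(t)\lesssim\sup_{r\le t}\|q\|_{X^{s+1}_{\gamma,\sigma}},\qquad t\le T.\tag{4.3}
$$

### 4.1. The homogenized equation

For $u=U+q$, write

$$
N(q):=U\cdot\nabla_xU-u\cdot\nabla_xu-v\partial_yu
=\mathcal B(q,q)-U\cdot\nabla_xq-q\cdot\nabla_xU+(\nabla_x\cdot U)Zq,
$$

where

$$
\mathcal B(q,q')=-q\cdot\nabla_xq'+(\partial_y^{-1}\nabla_x\cdot q)\,\partial_yq'.
$$

By (1.2), the system (1.1) for $w=u-\psi U$ reads

$$
\mathrm dw=(\partial_y^2w+f(w))\,\mathrm dt+g(w)\,\mathrm dW,\qquad w|_{y=0}=0,\qquad w(0)=w_0,\tag{4.4}
$$

with

$$
f(w)=N(w+(\psi-1)U)-(1-\psi)(U\cdot\nabla_xU+\nabla_xP),\qquad g(w)=\mathbb F(w+\psi U)-\psi\overline{\mathbb F}(U).
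$$

For $t\le T\le(16\gamma_0)^{-1}$, each $y$-derivative of $1-\psi$ is bounded by a polynomial times $e^{-4\gamma_0y^2/3}$. Thus, for functions $h$ of $x$,

$$
\|(1-\psi)h\|_{X^k_{\gamma,\sigma}}\lesssim_k\|h\|_{H^k_\sigma}.\tag{4.5}
$$

### 4.2. The linear problem

We begin on the whole space, with norms integrated over $y\in\mathbb R$.

**Lemma 4.1.** *Let $\phi_0$ be $\mathscr F_0$-measurable, and suppose that*

$$
I=\mathbb E\|\phi_0\|_0^2+\mathbb E\int_0^T\big(\|h\|_0^2+\lambda^{-1}\|\Lambda^{-1}f\|_0^2+\|g\|_0^2\big)\mathrm dt<\infty .
$$

*Then the problem*

$$
\mathrm d\phi=(\partial_y^2\phi+\partial_yh+f)\,\mathrm dt+g\,\mathrm dW,\qquad\phi(0)=\phi_0,
$$

*has exactly one distributional solution with paths in $L^2((0,T)\times\mathbb R^d)$. The process $e^{\gamma y^2+\sigma D}\phi$ is continuous in $L^2$, and*

$$
\mathbb E\sup_{t\le T}\|\phi\|_0^2+\mathbb E\int_0^T\big(\lambda\|\Lambda\phi\|_0^2+\|\partial_y\phi\|_0^2\big)\mathrm dt\lesssim I .
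$$

*Proof.* The difference of two solutions solves the homogeneous heat equation with zero initial value. It vanishes, as one sees by taking the Fourier transform in $y$.

For existence, let a tilde denote application of $e^{\gamma y^2+\sigma D}$, and let $\|\cdot\|$ be the unweighted $L^2$ norm. The equation for $\Phi=\tilde\phi$ is $\mathrm d\Phi+A\Phi\,\mathrm dt=F\,\mathrm dt+\tilde g\,\mathrm dW$, where

$$
A=\lambda D-\gamma'y^2-(\partial_y-2\gamma y)^2,\qquad F=(\partial_y-2\gamma y)\tilde h+\tilde f .
$$

Take $\mathcal V=\{\Phi:\Lambda\Phi,\ \partial_y\Phi\in L^2\}$. Then $A:\mathcal V\to\mathcal V^*$ is bounded. By (4.1), there is $c=c(\gamma_0)>0$ such that

$$
\begin{aligned}
\langle A\Phi,\Phi\rangle&=\|\partial_y\Phi\|^2+(-\gamma'-4\gamma^2)\|y\Phi\|^2+\lambda\|D^{1/2}\Phi\|^2\\
&\ge\|\partial_y\Phi\|^2+c\lambda\|\Lambda\Phi\|^2-\lambda\|\Phi\|^2 .
\end{aligned}
$$

Moreover,

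$$
|\langle F,\Phi\rangle|\le\|h\|_0\big(\|\partial_y\Phi\|+2\gamma_0\|\Lambda\Phi\|\big)+\|\Lambda^{-1}f\|_0\|\Lambda\Phi\|.
$$

Theorem 2.2 therefore supplies $\Phi$. Its Itô formula and Young's inequality give

$$
\begin{aligned}
&\mathrm d\|\Phi\|^2+\big(\|\partial_y\Phi\|^2+c\lambda\|\Lambda\Phi\|^2\big)\mathrm dt\\
&\qquad\le\big(2\lambda\|\Phi\|^2+C\|h\|_0^2+C\lambda^{-1}\|\Lambda^{-1}f\|_0^2+\|g\|_0^2\big)\mathrm dt+2(\Phi,\tilde g\,\mathrm dW).
\end{aligned}
$$

By the Burkholder–Davis–Gundy inequality, the expected supremum of the martingale on $[0,t]$ is at most $\frac12\mathbb E\sup_{[0,t]}\|\Phi\|^2+CI$. Gronwall's lemma now applies with a constant independent of $\lambda$, because $\lambda T\le1$. Since $\|\partial_y\phi\|_0=\|(\partial_y-2\gamma y)\Phi\|$, the estimate follows. ∎

For $l\in\{0,1\}$ and $j+l\le s$, write

$$
w_{j,l}=\langle D\rangle^{s-j-l}Z^j\partial_y^lw,\qquad\text{so that}\quad\|w\|_X^2=\sum_{j,l}\|w_{j,l}\|_0^2 .
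$$

Let $\mathcal S$ be the space of processes $w$ on $[0,T]$ such that $w|_{y=0}=0$, every $e^{\gamma y^2+\sigma D}w_{j,l}$ is continuous in $L^2$, and

$$
\|w\|_{\mathcal S}^2:=\mathbb E\,\mathcal E_w(T)^2<\infty .
$$

This is a Banach space, and $\mathcal E_w$ is continuous in time for each $w\in\mathcal S$.

**Proposition 4.2.** *Let $w_0$ be $\mathscr F_0$-measurable. Suppose that $w_0$ and $g$ vanish at $y=0$, and that*

$$
J=\mathbb E\|w_0\|_X^2+\mathbb E\|(f,g)\|_{\mathcal Y(T)}^2<\infty .
$$

*Then $\mathrm dw=(\partial_y^2w+f)\,\mathrm dt+g\,\mathrm dW$, $w(0)=w_0$, has a solution $w\in\mathcal S$. It depends linearly on the data and satisfies $\|w\|_{\mathcal S}^2\lesssim J$.*

*Proof.* **Step I. Reflection.** Extend $w_0$, $f$ and $g$ as odd functions of $y$. The operator $Z$ creates no Dirac mass at $y=0$: if $h$ and $Zh$ are square integrable near $y=0$, then $yh$ has zero trace. The derivatives $\partial_yw_0$ and $\partial_yg$ contain no Dirac mass either, by the boundary conditions. So reflection only doubles $J$.

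Lemma 4.1 gives a solution $w$ on the whole space, which is odd by uniqueness.

**Step II. Derivatives.** By (2.1), $Z^j\partial_y^2=\partial_y^2(Z-2)^j$. Let $Q_j=(Z-2)^j-Z^j$, a polynomial in $Z$ of degree less than $j$, with $Q_0=0$. In the sense of distributions,

$$
\mathrm dw_{j,l}=\big(\partial_y^2w_{j,l}+\partial_yh_{j,l}+(1-l)f_{j,0}\big)\mathrm dt+g_{j,l}\,\mathrm dW,
$$

where

$$
h_{j,l}=\langle D\rangle^{s-j-l}\big(\partial_yQ_j\partial_y^lw+l(Z-1)^jf\big).
$$

The sources satisfy

$$
\|h_{j,l}\|_0\lesssim\sum_{i<j}\|\partial_yw_{i,l}\|_0+l\|f\|_{s-1},\qquad\|\Lambda^{-1}f_{j,0}\|_0\le\|f\|_* .
$$

We apply Lemma 4.1 by induction on $j$, first for $l=0$ and then for $l=1$. To identify $w_{j,l}$ with the solution given by that lemma, we need its paths to lie in unweighted $L^2$. For $w_{0,0}$ this follows from Step I and $\sigma\ge\sigma_0/2$. In the other cases it follows from the bounds already obtained, since

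$$
w_{0,1}=\langle D\rangle^{-1}\partial_yw_{0,0},\qquad w_{j,l}=\langle D\rangle^{-1}y\,\partial_yw_{j-1,l}\quad(j\ge1).
$$

Hence each $w_{j,l}$ has the required continuity, and

$$
\mathbb E\sup_{t\le T}\|w_{j,l}\|_0^2+\mathbb E\int_0^T\big(\lambda\|\Lambda w_{j,l}\|_0^2+\|\partial_yw_{j,l}\|_0^2\big)\mathrm dt\lesssim J .
$$

Sum these bounds, using $M\le\Lambda$ and $\|\partial_yw\|_s\lesssim\sum_j\|\partial_yw_{j,0}\|_0$. Finally, $w$ is odd and belongs to $H^1$ in $y$, so its trace vanishes. ∎

### 4.3. The nonlinear terms

**Proposition 4.3.** *Let $t\le T$. Suppose that $\|U\|_{H^{s+1}_\sigma}\le R$ on $[0,t]$ and $\mathcal E_q(t),\mathcal E_{q'}(t)\le R$. Then*

$$
\big\|\big(N(q)-N(q'),\ \mathbb F(U+q)-\mathbb F(U+q')\big)\big\|_{\mathcal Y(t)}\le C_R\lambda^{-1/2}\,\mathcal E_{q-q'}(t).
$$

*Proof.* Put $z=q-q'$. By Lemma 2.4 and (4.2), the noise difference has $X$ norm at most $C_R\lambda^{-1/2}\|z\|_V$.

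The expression $\mathcal B(q,q')$ is a sum of products $ab$, where $a$ is a component of $q$ or equals $\partial_y^{-1}\nabla_x\cdot q$, and $b$ is a first derivative of $q'$. Lemma 2.1(1) and the definitions give

$$
[a]_{s-1}\lesssim\|q\|_X,\quad[M^{-1}a]_s\lesssim\|q\|_V,\quad
\|b\|_{s-1}\le\|q'\|_X,\quad\|M^{-1}b\|_s\le\|q'\|_V .
$$

By parts (2) and (3) of that lemma,

$$
\|\mathcal B(q,q')\|_{s-1}\lesssim\|q\|_X\|q'\|_X,\qquad
\|\mathcal B(q,q')\|_*\lesssim\|q\|_V\|q'\|_X+\|q\|_X\|q'\|_V .
$$

Together with (4.2), this yields the bilinear estimate

$$
\|\mathcal B(q,q')\|_Y\lesssim\lambda^{-1/2}\big(\|q\|_V\|q'\|_X+\|q\|_X\|q'\|_V\big).\tag{4.6}
$$

For the terms containing $U$, apply Lemma 2.1(2) with $a=U$ or $a=\nabla_xU$:

$$
\begin{aligned}
\|U\cdot\nabla_xz\|_{s-1}+\|z\cdot\nabla_xU\|_{s-1}+\|(\nabla_x\cdot U)Zz\|_{s-1}&\lesssim R\|z\|_X,\\
\|M^{-1}(U\cdot\nabla_xz)\|_s+\|z\cdot\nabla_xU\|_s+\|(\nabla_x\cdot U)\partial_yz\|_s&\lesssim R\|z\|_V .
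\end{aligned}
$$

By (4.2), all three terms have $Y$ norm at most $CR\lambda^{-1/2}\|z\|_V$. Here $\Lambda^{-1}$ absorbs the factor $y$ in $(\nabla_x\cdot U)Zz$.

To conclude, apply (4.6) to $\mathcal B(q,q)-\mathcal B(q',q')=\mathcal B(z,q)+\mathcal B(q',z)$, square, and integrate in time. ∎

## 5. Local existence and uniqueness of analytic solutions

This section proves Theorem 3.2.

### 5.1. Existence

**Step I. Localization.** The random variable

$$
K=\|w_0\|_{X^s_{\gamma_0,\sigma_0}}+\limsup_{t\downarrow0}\|U(t)\|_{H^{s+1}_{\sigma_0}}
$$

is finite, and it is $\mathscr F_0$-measurable by right continuity of the filtration. Fix an integer $R\ge1$, let $\Omega_R=\{R-1\le K<R\}$, and replace $w_0$ by $1_{\Omega_R}w_0$. Set $\theta=0$ outside $\Omega_R$. On $\Omega_R$, set

$$
\theta=T\wedge\tau_0\wedge\inf\Big\{t:\ \|U(t)\|_{H^{s+1}_{\sigma_0}}>R\ \text{ or }\int_0^t\|\nabla_xP\|_{H^s_{\sigma_0}}^2\,\mathrm dr>1\Big\}>0 .
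$$

Write $\mathbf F(w)=1_{[0,\theta)}(f(w),g(w))$. By (4.3) and (4.5), $\mathcal E_{(\psi-1)U}(\theta)\lesssim R$ on $\Omega_R$. Proposition 4.3 therefore gives

$$
\|\mathbf F(w)-\mathbf F(w')\|_{\mathcal Y(t)}\le C_R\lambda^{-1/2}\mathcal E_{w-w'}(t)
\quad\text{if }\ \mathcal E_w(t),\mathcal E_{w'}(t)\le2R.\tag{5.1}
$$

Also $\|\mathbf F(0)\|_{\mathcal Y(T)}\le C_R$. For $f(0)$, use Proposition 4.3 with $q'=0$, (4.5), and the algebra property of $H^s_\sigma$. For $g(0)$, apply Lemma 2.4 and (4.5) to

$$
g(0)=\big(\mathbb F(\psi U)-\overline{\mathbb F}(U)\big)+(1-\psi)\overline{\mathbb F}(U).
$$

**Step II. The contraction.** For $w\in\mathcal S$, put

$$
\chi_w(t)=\min\{1,(2-\mathcal E_w(t)/R)_+\},\qquad\mathbf H(w)=\mathbf F(w)-\mathbf F(0).
$$

Let $\mathcal Tw$ be the solution from Proposition 4.2 with initial value $w_0$ and sources $\mathbf F(0)+\chi_w\mathbf H(w)$. The noise component of these sources has zero trace by Lemma 2.4.

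Fix $w,w'\in\mathcal S$ and a sample point. Let $t_w=T\wedge\inf\{t:\mathcal E_w(t)\ge2R\}$, and label the two processes so that $t_{w'}\le t_w$. We have

$$
\chi_w\mathbf H(w)-\chi_{w'}\mathbf H(w')=(\chi_w-\chi_{w'})\mathbf H(w)+\chi_{w'}\big(\mathbf F(w)-\mathbf F(w')\big).
$$

The first term vanishes after $t_w$, and the second after $t_{w'}$. Since $|\chi_w-\chi_{w'}|\le R^{-1}\mathcal E_{w-w'}(T)$, estimate (5.1) bounds the $\mathcal Y(T)$ norm of their sum by

$$
R^{-1}\mathcal E_{w-w'}(T)\|\mathbf H(w)\|_{\mathcal Y(t_w)}+\|\mathbf F(w)-\mathbf F(w')\|_{\mathcal Y(t_{w'})}
\le3C_R\lambda^{-1/2}\mathcal E_{w-w'}(T).
$$

Taking $w'=0$ shows that the sources are square integrable, so $\mathcal T$ maps $\mathcal S$ into itself. Proposition 4.2 then gives

$$
\|\mathcal Tw-\mathcal Tw'\|_{\mathcal S}\le C\,C_R\lambda^{-1/2}\|w-w'\|_{\mathcal S}.
$$

For $\lambda=\lambda_R$ large enough, $\mathcal T$ is a contraction. Let $w$ be its fixed point.

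**Step III. Removing the cut-off.** The energy $\mathcal E_w$ is continuous and $\mathcal E_w(0)<R$. Hence

$$
\tau_R=\theta\wedge\inf\{t:\mathcal E_w(t)\ge R\}
$$

is positive on $\Omega_R$. Before $\tau_R$ we have $\chi_w=1$, so $w$ solves (4.4). Thus $u_R=w+\psi U$ solves (1.1) there and satisfies (3.2). It takes values in $E$ by Lemma 2.1(1).

The sets $\Omega_R\in\mathscr F_0$ partition $\Omega$. By locality of the stochastic integral, setting $(u,\tau,\lambda)=(u_R,\tau_R,\lambda_R)$ on $\Omega_R$ gives the required solution.

### 5.2. Uniqueness

Let $(u,\tau)$ and $(u',\tau')$ be analytic solutions with the same data. Put $q=u-U$, $q'=u'-U$ and $z=u-u'$. The stopping times

$$
\theta_R=R\wedge\tau\wedge\tau'\wedge\inf\big\{t:\ \|q\|_{X^4_{1/R,1/R}}+\|q'\|_{X^4_{1/R,1/R}}+\|U\|_{H^4_{1/R}}>R\big\}
$$

increase to $\tau\wedge\tau'$. Fix a large $R$ and use Section 4 with $(s,\gamma_0,\sigma_0)$ replaced by $(3,1/R,1/R)$. Assumption 2.3 remains valid for these smaller parameters.

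On $\{\theta_R>0\}$, (4.3) bounds $\mathcal E_q$ and $\mathcal E_{q'}$ at time $T\wedge\theta_R$ by $CR$, for every $\lambda$. By Proposition 4.3, the sources

$$
1_{[0,\theta_R)}\big(N(q)-N(q'),\ \mathbb F(u)-\mathbb F(u')\big)
$$

are admissible in Proposition 4.2. Let $\zeta\in\mathcal S$ be the corresponding solution with zero initial value.

Up to time $T\wedge\theta_R$, the difference $z-\zeta$ solves the homogeneous heat equation with zero initial value and belongs to $L^2_tL^2_xH^1_{0,y}$. Hence $z=\zeta$ there. Propositions 4.2 and 4.3 now give

$$
\|\zeta\|_{\mathcal S}\le C_R\lambda^{-1/2}\|\zeta\|_{\mathcal S}<\infty .
$$

Choosing $\lambda$ large in terms of $R$, we obtain $z=0$ on $[0,T\wedge\theta_R]$.

The deterministic time $T$ depends only on $R$. We may therefore repeat the argument from the times $T,2T,\dots$, restarting the weights each time. Finitely many steps give $z=0$ on $[0,\theta_R]$. Let $R\to\infty$; a finite endpoint $\tau\wedge\tau'$ is included by continuity in distributions. ∎

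## 6. Global Gevrey-2 solutions under random diffusion

*Proof of Theorem 3.4.* **Step I. A pathwise equation.** Fix $K>1$ with $e^{-K\sigma_0/2}+K^{-1/2}\le\epsilon$. For a large $\alpha$ to be chosen, set

$$
\alpha_1=K\alpha,\qquad\lambda=K\alpha^2,\qquad\mu(t)=e^{\alpha_1B_t-\alpha_1^2t/4}.
$$

Let $\tau$ be the first time at which $\alpha B_t=\frac12(\sigma_0+\lambda t)$ or $\mu(t)=K$. The identity $\mathbb P\{\sup_t(B_t-bt)\ge c\}=e^{-2bc}$, valid for $b,c>0$, gives $\mathbb P\{\tau<\infty\}\le\epsilon$. Before $\tau$, the required bound on $\varsigma$ holds and $\mu\le K$. If $\alpha_1^2\ge4\beta$, then also $\mathcal U\le\mathcal U_0K$.

The profile $\mathcal U\Psi\vec e$ is an exact solution. We seek

$$
u=\mathcal U\Psi\vec e+\mu e^{-\varsigma D^{1/2}}z .
$$

By Itô's formula at each tangential frequency, it suffices to solve

$$
\partial_tz+Az-\partial_y^2z=1_{[0,\tau)}\big(\mu\,\mathcal B_\varsigma(z,z)+\mathcal U\,Lz\big),\tag{6.1}
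$$

with $z|_{y=0}=0$ and $z(0)=e^{\sigma_0D^{1/2}}w_0$. Here

$$
\begin{aligned}
A&=\tfrac12(\alpha_1+\alpha D^{1/2})^2-\tfrac14\alpha_1^2-\lambda D^{1/2}
=\tfrac14\alpha_1^2+\tfrac12\alpha^2D\ \ge\ \tfrac14\alpha^2\langle D\rangle,\\
\mathcal B_\varsigma(z,z')&=e^{\varsigma D^{1/2}}\mathcal B\big(e^{-\varsigma D^{1/2}}z,\ e^{-\varsigma D^{1/2}}z'\big),\\
Lz&=-\Psi\,(\vec e\cdot\nabla_x)z+\Psi'\vec e\ \partial_y^{-1}\nabla_x\cdot z .
\end{aligned}
$$

**Step II. The linear estimate.** Replace the right side of (6.1) by a given $f$ and reflect oddly. Conjugation by $\rho$ produces the operator $A-(\partial_y-\rho'/\rho)^2$. Since $|\rho'/\rho|\le\kappa$, its quadratic form is at least

$$
\|\partial_y\Phi\|_{L^2}^2+\tfrac18\alpha^2\|M\Phi\|_{L^2}^2\qquad\text{when }\alpha^2\ge8\kappa^2.
$$

Theorem 2.2 thus applies with $G=0$, and no Gronwall argument is needed. As in Proposition 4.2, apply it to $\rho\langle D\rangle^mz$ and to $\rho\langle D\rangle^{m-1/2}\partial_yz$, treating the second source in divergence form. We obtain a solution on $[0,\infty)$ satisfying

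$$
\mathcal N(z)^2:=\sup_{t\ge0}\|z\|_{\mathcal G}^2+\alpha^2\int_0^\infty|z|_{m+1/2}^2\,\mathrm dt
\lesssim\|z(0)\|_{\mathcal G}^2+\int_0^\infty|f|_{m-1/2}^2\,\mathrm dt,\tag{6.2}
$$

with a constant independent of $\alpha$.

**Step III. The contraction.** We use the subadditivity of $|\xi|^{1/2}$, the bound $\|h\|_{L^1_y}\lesssim\|\rho h\|_{L^2_y}$, and (A.1) with all three exponents equal to $m-\frac12>1$. As in the proof of Lemma 2.1, they give, for $\varsigma\ge0$,

$$
\begin{aligned}
|\mathcal B_\varsigma(z,z')|_{m-1/2}&\lesssim|\partial_yz|_{m-1/2}|z'|_{m+1/2}+|z|_{m+1/2}|\partial_yz'|_{m-1/2},\\
|Lz|_{m-1/2}&\lesssim_\beta|z|_{m+1/2}.
\end{aligned}
$$

In the source norm of (6.2), the bilinear and linear terms of (6.1) are therefore bounded by $C\alpha^{-1}\mathcal N(z)\mathcal N(z')$ and $C\alpha^{-1}\mathcal N(z)$. The constant $C$ is deterministic and independent of $\alpha$.

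Since $z(0)\in L^\infty(\Omega;\mathcal G)$, one sufficiently large $\alpha$ makes the Picard map a contraction on a fixed $\mathcal N$-ball for almost every sample point. The iterates starting from zero are progressively measurable, and so is their limit $z$. Finally,

$$
e^{\varsigma D^{1/2}}(u-\mathcal U\Psi\vec e)=\mu z
$$

is bounded in $\mathcal G$ before $\tau$. ∎

## Appendix A. Proof of the product estimates

We use the classical Sobolev product law on $\mathbb R^{d-1}$, where $d-1\le2$:

$$
\|\langle\xi\rangle^c(F*G)\|_{L^2}\lesssim\|\langle\xi\rangle^pF\|_{L^2}\|\langle\xi\rangle^{p'}G\|_{L^2}.\tag{A.1}
$$

It holds when $c\le\min\{p,p'\}$, $p+p'\ge0$ and $p+p'-c>1$. Indeed, the numbers $(p_1,p_2,p_3)=(p,p',-c)$ have nonnegative pairwise sums. If $\xi_1+\xi_2+\xi_3=0$, the two largest $\langle\xi_i\rangle$ are comparable, so

$$
\prod_i\langle\xi_i\rangle^{-p_i}\lesssim\sum_i\langle\xi_i\rangle^{-(p+p'-c)}.
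$$

Each weight on the right belongs to $L^2$. Duality and Young's inequality give (A.1).

*Proof of Lemma 2.1.* (1) By (2.1), $\partial_yZ^j\hat a=(Z+1)^j\partial_y\hat a$, which is integrable in $y$. For $j\ge1$, the function $Z^j\hat a=y(Z+1)^{j-1}\partial_y\hat a$ is square integrable, so it vanishes at infinity. For $j=0$, it vanishes at one end by hypothesis. In either case,

$$
\sup_y|Z^j\hat a|\le\|(Z+1)^j\partial_y\hat a\|_{L^1_y}\lesssim\|e^{\gamma y^2}(Z+1)^j\partial_y\hat a\|_{L^2_y}.
$$

Multiply by $\langle\xi\rangle^{k-j}e^{\sigma|\xi|}$ and take the $L^2_\xi$ norm.

(2) By the Leibniz rule, it suffices to bound $\|\langle D\rangle^c(Z^ia\,Z^jb)\|_0$ for $i+j\le k$ and $c=k-i-j-\eta/2$. Minkowski's inequality and the subadditivity of $|\xi|$ give

$$
e^{\sigma|\xi|}\big\|e^{\gamma y^2}\widehat{Z^ia\,Z^jb}\big\|_{L^2_y}
\lesssim\Big(e^{\sigma|\xi|}\sup_y|Z^i\hat a|\Big)*\Big(e^{\sigma|\xi|}\|e^{\gamma y^2}Z^j\hat b\|_{L^2_y}\Big).
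$$

Apply (A.1) with $(p,p')=(k-i-\eta/2,\ k-j)$ or $(k-i,\ k-j-\eta/2)$. For both choices, $c\le\min\{p,p'\}$, $p+p'\ge k-\frac12$ and $p+p'-c=k\ge2$.

(3) We have $\|h\|_s\simeq\sum_{\mathcal D}\|\mathcal Dh\|_{s-1}$, where $\mathcal D$ runs over $1$, the $\partial_{x_i}$ and $Z$. Expand $\mathcal D(ab)$ and apply (2) with $k=s-1$ and $\eta=1$, placing $M^{-1}$ on the differentiated factor.

(4) Likewise $\|h\|_X\simeq\sum_{\mathcal D}\|\mathcal Dh\|_{s-1}$, with $\partial_y$ added to the list. For $q,q'\in X$, parts (2) and (1) give

$$
\|qq'\|_X\lesssim[q]_{s-1}\|q'\|_X+[q']_{s-1}\|q\|_X\lesssim\|q\|_X\|q'\|_X .
$$

Part (2) also gives $\|Uq\|_X\lesssim\|U\|_{H^s_\sigma}\|q\|_X$. Finally, (A.1) shows that $H^s_\sigma$ is an algebra. ∎

## References

[AV20] A. Agresti, M. Veraar, Nonlinear parabolic stochastic evolution equations in critical spaces, Part I, arXiv:2001.00512.

[AV22] A. Agresti, M. Veraar, The critical variational setting for stochastic evolution equations, arXiv:2206.00230.

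[AWXY15] R. Alexandre, Y.-G. Wang, C.-J. Xu, T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, *J. Amer. Math. Soc.* 28 (2015).

[BNSW20] T. Buckmaster, A. Nahmod, G. Staffilani, K. Widmayer, The surface quasi-geostrophic equation with random diffusion, *Int. Math. Res. Not.* (2020).

[Ch04] J.-Y. Chemin, Le système de Navier–Stokes incompressible soixante dix ans après Jean Leray, *Sémin. Congr.* 9 (2004).

[dBD99] A. de Bouard, A. Debussche, A stochastic nonlinear Schrödinger equation with multiplicative noise, *Comm. Math. Phys.* 205 (1999).

[DG19] H. Dietert, D. Gérard-Varet, Well-posedness of the Prandtl equations without any structural assumption, *Ann. PDE* 5 (2019).

[GD10] D. Gérard-Varet, E. Dormy, On the ill-posedness of the Prandtl equation, *J. Amer. Math. Soc.* 23 (2010).

[GV14] N. Glatt-Holtz, V. Vicol, Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise, *Ann. Probab.* 42 (2014).

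[GZ09] N. Glatt-Holtz, M. Ziane, Strong pathwise solutions of the stochastic Navier–Stokes system, *Adv. Differential Equations* 14 (2009).

[HL22] R. Hu, Q. Lin, Local martingale solutions and pathwise uniqueness for the three-dimensional stochastic inviscid primitive equations, arXiv:2201.05924.

[HLL24] R. Hu, Q. Lin, R. Liu, Regularization by noise for the inviscid primitive equations, arXiv:2407.21336.

[Ho16] L. Hornung, Quasilinear parabolic stochastic evolution equations via maximal $L^p$-regularity, arXiv:1611.09241.

[KV13] I. Kukavica, V. Vicol, On the local existence of analytic solutions to the Prandtl boundary layer equations, *Commun. Math. Sci.* 11 (2013).

[LCS03] M. C. Lombardo, M. Cannone, M. Sammartino, Well-posedness of the boundary layer equations, *SIAM J. Math. Anal.* 35 (2003).

[LMY22] W.-X. Li, N. Masmoudi, T. Yang, Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption, *Comm. Pure Appl. Math.* 75 (2022).

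[LR15] W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.

[MW15] N. Masmoudi, T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, *Comm. Pure Appl. Math.* 68 (2015).

[OS99] O. A. Oleinik, V. N. Samokhin, *Mathematical Models in Boundary Layer Theory*, Chapman & Hall/CRC, 1999.

[SC98] M. Sammartino, R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier–Stokes equation on a half-space I, *Comm. Math. Phys.* 192 (1998).

[WZ24] Y.-G. Wang, M. Zhao, Local and global existence for the stochastic Prandtl equation with multiplicative noises in two and three dimensions, arXiv:2408.04546.

[ZZ16] P. Zhang, Z. Zhang, Long time well-posedness of Prandtl system with small and analytic initial data, *J. Funct. Anal.* 270 (2016).
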